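# PRODUCTS OF QUANTUM THETA FUNCTIONS FOR AN ARBITRARY QUANTIZATION PARAMETER

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manin proved that on a quantum torus with unitary quantization parameter $\alpha$, theta functions with composable ample multipliers can be multiplied. He proposed the resulting category as the quantized coordinate ring of an abelian variety. We remove the unitarity assumption, giving necessary and sufficient conditions for a product to exist and for its multiplier to be ample. We then prove quantum versions of Koizumi's theorem on generators and of Kempf's theorem on the Koszul property, with optimal constants independent of $\alpha$. Finally, we show that an infinite Koszul chain of multipliers with the Hilbert function of a polarized abelian variety exists if and only if $\alpha$ is either non-unitary or of finite order.

## 0. Introduction and summary

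**0.1. The classical ring of thetas.** Let $L$ be an ample line bundle on an abelian variety. Sections of its powers are theta functions, and two theorems describe their multiplication. By Koizumi's theorem [Ko], the map $\Gamma(L^m)\otimes\Gamma(L^n)\to\Gamma(L^{m+n})$ is surjective for $m\ge2$, $n\ge3$. By Kempf's theorem [Ke], the ring $\bigoplus_n\Gamma(L^{mn})$ is Koszul for $m\ge4$; in particular, its relations are quadratic.

**0.2. Manin's multiplication theorem.** The quantum torus $T(H,\alpha)$ is defined by the rule $e(k)e(k')=\alpha(k,k')e(k+k')$, where $k,k'$ belong to a lattice $H$ of rank $g$. In [Ma1], [Ma2] line bundles are replaced by *multipliers* $\mathcal L$. Each of them has a space of theta functions $\Gamma(\mathcal L)$, a left and a right period map defined on a lattice $B$, and a homomorphism $h:B\to H$ which serves as its Chern class. Two multipliers are *composable* if the appropriate period maps coincide.

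The central result of [Ma2], Theorem 3.1.1, says that a product of thetas with composable multipliers is a theta, provided that it exists. If $|\alpha|=1$ and both multipliers are ample, then the product does exist and its multiplier is ample.

**0.3. Results.** We allow any $\alpha$, over $\mathbf C$ or over a non-archimedean field of any characteristic.

(i) *Existence of products.* To a chain of composable multipliers we attach one real quadratic form on $H^n$. Products exist iff it is positive on the sublattice $\sum k_i=0$. The composite multiplier is then ample iff the form is positive everywhere (Theorem 1.3.2). This gives a linear category for every $\alpha$. Conversely, a non-zero product of two ample thetas is a theta iff the relevant period groups are commensurable (Theorem 2.2.1). This makes precise a statement given without proof in [Ma2], 0.5.

(ii) *Generators.* Suppose that products exist for a composable pair $\mathcal L_1,\mathcal L_2$. The quotient of the *commutative* torus by their common periods turns out to be an abelian variety, with the rational polarization
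$$\lambda=(h_1^{-1}+h_2^{-1})^{-1}.$$
Let $\ell(\lambda)$ be the largest rational number by which $\lambda$ can be divided so as to give an integral class. The map
$$\Gamma(\mathcal L_1)\otimes\Gamma(\mathcal L_2)\to\Gamma(\mathcal L_1\mathcal L_2)$$
is surjective if $\ell(\lambda)>1$, and injective if $\ell(\lambda^{-1})>1$. Over $\mathbf C$ these conditions are also necessary for the property to persist under all deformations. There is an exact criterion for fixed $\alpha$ and periods as well (Theorem 2.3.2).

(iii) *Relations.* If products exist and $\ell(\lambda)\ge2$ for all pairs of neighbours in a chain, then its algebra of thetas is Koszul. The constant $2$ cannot be lowered (Theorem 3.1.1).

For $\alpha=1$ and the pair $L^m,L^n$ we have $\lambda=\frac{mn}{m+n}[L]$. Thus (ii) and (iii) specialize to the two theorems of 0.1.

(iv) *Coordinate rings.* Koszul chains of any finite length exist for every $\alpha$. An infinite one with the classical Hilbert function $dn^g$ exists iff $\alpha$ is non-unitary or of finite order. In the non-unitary case its thetas may be only formal. For $g=2$ and any parameter $q$ we construct a graded Koszul *ring* of quantum thetas. For $g\ge3$ and generic unitary $\alpha$ there is no infinite Koszul chain at all (Theorem 4.2.1). For the remaining unitary $\alpha$ we do not classify infinite chains with other Hilbert functions.

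**0.4. Method and earlier work.** The main observation is that multiplying $n$ quantum thetas amounts to restricting one classical theta, on an abelian variety of dimension $ng$, to an abelian subvariety. This variety is in general not a product: $\alpha$ occupies the off-diagonal blocks of its period matrix.

After this reduction we use the vanishing theory of Pareschi–Popa [PP], Jiang–Pareschi [JP] and Caucci [Ca]. In the commutative case, the approach to the Koszul property through partial diagonals and difference maps is that of [IM] and [LPP], and a duality between injectivity and surjectivity of multiplication was found by Alvarado and Pareschi [AP].

On the non-commutative side, Kajiura [Ka] expressed the structure constants of Moyal products of thetas as theta constants, for unitary $\alpha$ and the square period lattice. Our formula (2.1) is of the same kind. The appearance of commutative varieties is in the spirit of the Fourier–Mukai dualities of [BBP] and [Ok]. The graded rings in (iv) are analogous to the Koszul rings which Polishchuk [Po] obtained from holomorphic bundles on non-commutative two-tori with real multiplication.

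## §1. Convergence and ampleness

**1.1. Multipliers.** The field $K$ is complete with respect to a non-trivial norm, and $v=-\log|\cdot|$. We assume that $K$ is algebraically closed. For statements about given multipliers this is no restriction, since spaces of thetas and their products commute with extensions of $K$.

Let $H,B$ be lattices of rank $g\ge1$, and put $T=\operatorname{Hom}(H,K^*)$. We write $z^k$ for the value of $z\in T$ on $k\in H$. All pairings are bimultiplicative. A period map $\xi:B\to T$ is identified with the pairing $\xi(b,k)=\xi(b)^k$, and $v\xi$ denotes the associated real bilinear form. The quantization parameter is a pairing on $H$ with $\alpha(k,k')\alpha(k',k)=1$. We put $A=v\alpha$, so that $\alpha$ is unitary iff $A=0$.

By [Ma2], Lemma 2.2, a multiplier can be described as a triple $\mathcal L=(h,y,c)$. Here $h:B\to H$ is a homomorphism, $y:B\times H\to K^*$ is a pairing, and $c:B\to K^*$ satisfies
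$$c(b+b')=c(b)\,c(b')\,y(b,hb').\tag{1.1}$$
Such a $c$ exists iff $y(b,hb')$ is symmetric. The space $\Gamma(\mathcal L)$ consists of the formal series $\sum a(k)e(k)$ with
$$a(k+hb)=c(b)\,y(b,k)\,a(k).\tag{1.2}$$
The parameter $\alpha$ enters only through the left and right periods
$$x_l(b,k)=y(b,k)\,\alpha(hb,k)^{-1},\qquad x_r(b,k)=y(b,k)\,\alpha(hb,k).\tag{1.3}$$
In the notation of [Ma2], $\mathcal L(b)=[c(b);x_l(b),hb,0]$.

Call $\mathcal L$ *non-degenerate* if $h$ is injective. Then $a$ can be prescribed arbitrarily on representatives of $H/hB$, so $\dim\Gamma(\mathcal L)=[H:hB]$. The formula $Q(hb,k)=vy(b,k)$ defines a symmetric form on $H_{\mathbf R}$. On each coset of $hB$, either $a=0$ or
$$v(a(k))=\tfrac12Q(k,k)+(\text{an affine function of }k).\tag{1.4}$$
The multiplier is *ample* if $Q$ is positive definite, which we write as $Q>0$.

**1.2. Chains.** A *chain* is a sequence of non-degenerate multipliers $\mathcal L_i=(h_i,y_i,c_i)$ such that
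$$x_l(\mathcal L_i)=x_r(\mathcal L_{i+1})=:\xi_i.$$
We write $\mathcal L_1\mathcal L_2$ for the composite denoted $\mathcal L_2\circ\mathcal L_1$ in [Ma2]. Explicitly,
$$\mathcal L_1\mathcal L_2=\bigl(h_1+h_2,\ \ y_1(b,k)\alpha(h_2b,k)^{-1},\ \ c_1(b)c_2(b)\alpha(h_1b,h_2b)\bigr).\tag{1.5}$$
It has the right periods of $\mathcal L_1$ and the left periods of $\mathcal L_2$.

For $\theta_i=\sum a_i(k)e(k)\in\Gamma(\mathcal L_i)$ and $\mathbf k=(k_1,\dots,k_n)\in H^n$ put
$$\Phi(\mathbf k)=\prod_ia_i(k_i)\prod_{i<j}\alpha(k_i,k_j).$$
The coefficient of $e(p)$ in $\theta_1\cdots\theta_n$ is the sum of $\Phi(\mathbf k)$ over $\sum k_i=p$. We say that the product *exists* if all these series converge unconditionally.

**1.3. The associated commutative multiplier.** The function $\Phi$ satisfies (1.2) for the following multiplier $\mathcal M=(\mathbf h,\mathbf y,\mathbf c)$ on the lattices $B^n,H^n$:
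$$\mathbf h=\bigoplus h_i,\qquad \mathbf c(\mathbf b)=\prod_ic_i(b_i)\prod_{i<j}\alpha(h_ib_i,h_jb_j),$$
$$\mathbf y(\mathbf b,\mathbf k)=\prod_iy_i(b_i,k_i)\prod_{i<j}\alpha(h_ib_i,k_j)\,\alpha(k_i,h_jb_j).$$
This identifies $\bigotimes\Gamma(\mathcal L_i)$ with $\Gamma(\mathcal M)$, whether or not the $\mathcal L_i$ are composable. The real form of $\mathcal M$ is
$$\mathbf Q(\mathbf k,\mathbf k)=\sum_iQ_i(k_i,k_i)+2\sum_{i<j}A(k_i,k_j).\tag{1.6}$$

Let $\iota_i(k)\in H^n$ have $k$ in place $i$, $-k$ in place $i+1$, and zeros elsewhere. In $\mathbf y(\mathbf b,\iota_ik)$ the factors involving $b_j$ with $j\ne i,i+1$ cancel. By (1.3), what remains is
$$\mathbf y(\mathbf b,\iota_ik)=x_l(\mathcal L_i)(b_i,k)\;x_r(\mathcal L_{i+1})(b_{i+1},k)^{-1}.\tag{1.7}$$
For a chain this equals $\xi_i(b_i-b_{i+1},k)$.

For $S\subset\{1,\dots,n-1\}$ put
$$N_S=\bigoplus_{i\in S}\iota_iH,\qquad B_S=\{\mathbf b\mid b_i=b_{i+1}\text{ for }i\in S\}.$$
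The largest of the lattices $N_S$ is $N=\{\sum k_i=0\}$. Call the chain *convergent* if $\mathbf Q>0$ on $N_{\mathbf R}$. An infinite chain is convergent if all its finite segments are.

By (1.7), $\mathbf y(B_S,N_S)=1$. Hence $\mathcal M$ induces a multiplier $\mathcal M_S$ on the lattices $B_S\cong B^{n-|S|}$ and $H^n/N_S\cong H^{n-|S|}$. By (1.5) and induction on $|S|$, it is the multiplier associated with the *contracted* sequence, in which $\mathcal L_i$ is composed with $\mathcal L_{i+1}$ for all $i\in S$.

**1.3.1. Lemma.** *Assume that $\mathbf Q>0$ on $N_{S,\mathbf R}$. Then $\mathcal M_S$ is non-degenerate, and $\mathbf Q$ is the orthogonal sum of $\mathbf Q|_{N_S}$ and the form of $\mathcal M_S$. The chain is convergent iff the contracted chain is.*

**Proof.** The lattices $\mathbf hB_S$ and $N_S$ are $\mathbf Q$-orthogonal and have complementary ranks. By positivity their intersection is zero. Hence $\mathbf hB_{S,\mathbf R}$ projects isomorphically onto $(H^n/N_S)_{\mathbf R}$, and $\mathbf Q$ corresponds to the form of $\mathcal M_S$. Intersecting this orthogonal decomposition with $N_{\mathbf R}\supset N_{S,\mathbf R}$ gives the last statement. ∎

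**1.3.2. Theorem.** *Let $\alpha$ be arbitrary, let $\mathcal L_1,\dots,\mathcal L_n$ be a chain with composite $\mathcal L$, and let $0\ne\theta_i\in\Gamma(\mathcal L_i)$.*

*(a) The product $\theta_1\cdots\theta_n$ exists iff the chain is convergent. In this case $\mathcal L$ is non-degenerate and the product belongs to $\Gamma(\mathcal L)$.*

*(b) For a convergent chain, $\mathcal L$ is ample iff $\mathbf Q>0$ on $H^n_{\mathbf R}$.*

*(c) A chain of two ample multipliers is always convergent. Its composite is ample iff*
$$A(k,k')^2<Q_1(k,k)\,Q_2(k',k')\quad\text{for all non-zero }k,k'\in H_{\mathbf R}.$$

**Proof.** (a) Every coset of $N$ is a finite union of cosets of $N'=N\cap\mathbf hB^n$. If $\mathbf Q>0$ on $N_{\mathbf R}$, then (1.4) for $\mathcal M$ shows that the series converge.

Otherwise there is an infinite subset of $N'$, stable under change of sign, on which $\mathbf Q$ is bounded above. If $\mathbf Q$ takes a negative value, use the multiples of a negative lattice vector. If it is semidefinite, use the lattice points within a fixed large distance of its kernel. Translate this subset by a point where $\Phi\neq0$. By (1.4), infinitely many terms of one series are bounded away from zero.

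In the convergent case, summation along $N_S$ maps $\Gamma(\mathcal M)$ to $\Gamma(\mathcal M_S)$, because $\mathbf y(B_S,N_S)=1$. By the definition of $\Phi$, this map performs the multiplications at the places $i\in S$. Taking $N_S=N$ and applying Lemma 1.3.1, we obtain the rest of (a), and also (b).

(c) The restriction of $\mathbf Q$ to $N=\iota_1H$ is $Q_1+Q_2$. The stated inequality is the condition for (1.6) to be positive definite. ∎

**1.3.3. Corollary.** *For every $\alpha$ the following data form a linear category. Objects are period maps. Morphisms from $\xi$ to $\xi'$ form the sum of the spaces $\Gamma(\mathcal L)$ over all non-degenerate $\mathcal L$ with $x_r=\xi$, $x_l=\xi'$, with $K\cdot\mathrm{id}$ added if $\xi=\xi'$. Composition is the product for convergent pairs, and zero for the other pairs.*

**Proof.** Apply Lemma 1.3.1 to a chain of length three. If it is convergent, both triple compositions equal $\theta_1\theta_2\theta_3$. If it is not, both vanish. ∎

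For unitary $\alpha$, the ample multipliers give the subcategory $\operatorname{Pic}(H,\alpha)$ of [Ma2], 3.2. In general they do not give a subcategory.

**1.3.4. Example.** Let $H=B=\mathbf Z[i]$, $0<|q|<1$, and $\alpha(k,k')=q^{4\operatorname{Im}(\bar kk')}$. Put
$$h_1=1+2i,\quad h_2=1-2i,\quad y_j(b,k)=q^{2\operatorname{Re}(\overline{h_jb}\,k)},\quad c_j(b)=q^{|h_jb|^2}.$$
These multipliers are ample and composable, and $\theta=\sum q^{|k|^2}e(k)$ is a theta for both. By (1.5), the coefficient of $e(2b)$ in $\theta^2$ is $q^{-6|b|^2}\sum_kq^{2|k|^2}$, which is unbounded.

## §2. Products of two thetas

**2.1. Facts about abelian varieties.** We will use the following results, valid in any characteristic.

(A) *Uniformization* ([Mu], Ch. I; [BoL]). If $v\xi$ is non-degenerate, then $W=T/\xi(B)$ is a proper analytic torus. A multiplier $(h,\xi,c)$, taken with $\alpha=1$, defines a line bundle on $W$. Its class modulo $\operatorname{Pic}^0$ is identified with $h$. Multiplying $c$ by characters gives all line bundles in this class. The bundle is ample iff $v\xi(b,hb)$ is positive definite. In that case $W$ is an abelian variety, and the sections are the theta functions.

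(B) *Vanishing.* A coherent sheaf $\mathcal F$ on an abelian variety is IT(0) if $H^j(\mathcal F\otimes\mathcal P)=0$ for all $j>0$ and $\mathcal P\in\operatorname{Pic}^0$. Ample line bundles are IT(0). A sheaf is IT(0) iff its pullback by a given isogeny is ([Muk], (3.4); see [Ca], §3). The tensor product of two IT(0) sheaves, one of them locally free, is IT(0) ([PP], Proposition 3.1; [Ca], Proposition 3.4).

(C) *Thresholds.* Let $\lambda$ be a rational polarization of $W$. Choose an isogeny $\varphi:Z\to W$ with $\varphi^*\lambda$ integral. Call $\lambda$ *free* if the restriction
$$H^0(Z,\mathcal N)\to H^0(\operatorname{Ker}\varphi,\mathcal N)$$
is surjective for every line bundle $\mathcal N$ of class $\varphi^*\lambda$. This means that $\varphi^*\mathcal I_0\otimes\mathcal N$ is IT(0), where $\mathcal I_0$ is the ideal of the origin. So freeness does not depend on $\varphi$.

There is a real number $\beta(\lambda)$, the *basepoint-freeness threshold*, such that for rational $t>0$ the class $t\lambda$ is free iff $t>\beta(\lambda)$. For integral $\lambda$ one has $\beta(\lambda)\le1$. See [JP], §8, and [Ca], Introduction and Lemma 3.3.

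The *level* $\ell(\lambda)$ is the largest rational $t$ such that $\lambda/t$ is integral. Thus
$$\beta(\lambda)\le1/\ell(\lambda).$$
For a class represented by $\lambda:B_{\mathbf Q}\to H_{\mathbf Q}$, integrality of $\mu=\lambda/t$ means that $\mu B\subset H$ and that $\xi(b,\mu b')$ is symmetric.

**2.2. Coefficients of a product.** Let $\mathcal L_1,\mathcal L_2$ be non-degenerate with $Q_1+Q_2>0$. We do not yet assume that they are composable. Products exist by the first part of the proof of Theorem 1.3.2. Define $\eta:B^2\to T$ by
$$\eta(\mathbf b)=x_l(\mathcal L_1)(b_1)\,x_r(\mathcal L_2)(b_2)^{-1}.$$

Fix $p\in H$ and $\Phi\in\Gamma(\mathcal M)$. Let $a$ be the coefficient function of the corresponding product, and put
$$f(z)=\sum_k\Phi(k,p-k)\,z^k,\qquad D(\mathbf b)=\mathbf c(\mathbf b)\,\mathbf y(\mathbf b,(0,p)).$$
By (1.7),
$$\Phi\bigl((k,p-k)+\mathbf{hb}\bigr)=D(\mathbf b)\,\eta(\mathbf b)^k\,\Phi(k,p-k).$$
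Summing over $k$, we get
$$a(p+h_1b_1+h_2b_2)=D(\mathbf b)\,f(\eta(\mathbf b)).\tag{2.1}$$

Put $\Lambda=h_1B\cap h_2B$, and $\mathbf b_u=(h_1^{-1}u,-h_2^{-1}u)$ for $u\in\Lambda$. The identity for $\Phi$ with $\mathbf b=\mathbf b_u$ says that $f$ is a classical theta for the multiplier
$$\mathcal N_p=\bigl(\Lambda\hookrightarrow H,\ \ \eta(\mathbf b_u)^k,\ \ D(\mathbf b_u)\bigr).$$
Its form is $Q_1+Q_2$. So $\mathcal N_p$ is an ample line bundle on the abelian variety $Z=T/\{\eta(\mathbf b_u)\mid u\in\Lambda\}$.

**2.2.1. Theorem.** *Let $\mathcal L_1,\mathcal L_2$ be ample, $\theta_i\in\Gamma(\mathcal L_i)$, and $\theta_1\theta_2\ne0$. Then $\theta_1\theta_2$ is a theta function for some non-degenerate multiplier iff the subgroups $x_l(\mathcal L_1)(B)$ and $x_r(\mathcal L_2)(B)$ of $T$ are commensurable.*

**Proof.** Both period maps of an ample multiplier are injective, since $vx_{l,r}(b,hb)=Q(hb,hb)$. If the two groups are commensurable, restrict both multipliers to their intersection and apply Theorem 1.3.2.

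Conversely, let $\theta_1\theta_2$ be a theta, and choose $p$ with $a(p)\ne0$. Then $f(1)\ne0$. By (1.2) and (2.1), on a subgroup $B'\subset B^2$ of finite index the function $f\circ\eta$ is a non-zero constant times a solution of an equation of the form (1.1). Therefore
$$f(z_1z_2z_3)f(z_1)f(z_2)f(z_3)=f(z_1z_2)f(z_1z_3)f(z_2z_3)f(1)\tag{2.2}$$
for all $z_j\in\eta(B')$.

The two sides of (2.2) have the same automorphy factors, so they are sections of one line bundle on $Z^3$. Hence (2.2) holds on $Z_0^3$, where $Z_0$ is the identity component of the Zariski closure of the image of $\eta(B')$ in $Z$.

If $\dim Z_0>0$, then by ampleness $f$ has a zero $z_1\in Z_0$. For general $z_2,z_3\in Z_0$ the right side of (2.2) is non-zero, a contradiction. Thus $\eta(B^2)$ has finite image in $Z$, and so has rank $g$. It is generated by our two subgroups of rank $g$, which are therefore commensurable. ∎

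**2.3. The polarization of a pair.** Now let $\mathcal L_1,\mathcal L_2$ be a convergent chain, with $\xi=\xi_1$. Put
$$\nu=h_1^{-1}+h_2^{-1}=h_1^{-1}(h_1+h_2)h_2^{-1},\qquad\lambda=\nu^{-1}:B_{\mathbf Q}\to H_{\mathbf Q}.$$
The inverse exists by Theorem 1.3.2(a). Since $\eta(\mathbf b_u)=\xi(\nu u)$, we have
$$v\xi(b,k)=(Q_1+Q_2)(\lambda b,k).\tag{2.3}$$
Thus $W=T/\xi(B)$ is an abelian variety, and $\varphi:Z\to W$ is an étale isogeny with kernel $B/\nu\Lambda$. Moreover, $\lambda$ is a rational polarization of $W$, with $\varphi^*\lambda=[\mathcal N_p]$.

Exchange the roles of $B$ and $H$, writing $\xi^t:H\to T^t=\operatorname{Hom}(B,K^*)$ for the transposed period map. We obtain the dual variety $\widehat W=T^t/\xi^t(H)$ and the isogeny $\varphi^t:T^t/\xi^t(\Lambda)\to\widehat W$. The source of $\varphi^t$ carries the ample line bundle
$$\mathcal N_p^t=\bigl(\nu:\Lambda\to B,\ \ \xi(b,u),\ \ D(\mathbf b_u)\bigr).$$
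Its class is the pullback of the rational polarization $\nu=\lambda^{-1}$ of $\widehat W$.

**2.3.1. Proposition.** *The multiplication map*
$$\Gamma(\mathcal L_1)\otimes\Gamma(\mathcal L_2)\to\Gamma(\mathcal L_1\mathcal L_2)\tag{2.4}$$
*is isomorphic to the direct sum, over representatives $p$ of $H/(h_1B+h_2B)$, of the restrictions $H^0(\mathcal N_p)\to H^0(\operatorname{Ker}\varphi,\mathcal N_p)$. Its transpose is isomorphic to the sum of the restrictions $H^0(\mathcal N^t_p)\to H^0(\operatorname{Ker}\varphi^t,\mathcal N_p^t)$.*

**Proof.** The map (2.4) respects the gradings by $H/(h_1B+h_2B)$. Consider the component containing $p$.

An element $\Phi$ of the source is freely determined by the values $\Phi(k,p-k)$, with $k$ running over representatives of $H/\Lambda$. So $\Phi\mapsto f$ is an isomorphism onto $H^0(\mathcal N_p)$.

We have $h_1b\in(h_1+h_2)B$ iff $b\in\nu\Lambda$. Hence an element of the target is freely determined by the values $a(p+h_1b)$, with $b$ running over representatives of $B/\nu\Lambda$. By (2.1), these are fixed non-zero multiples of $f(\xi(b))$. This proves the first statement.

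In the basis $f_k=\sum_uD(\mathbf b_u)\,\xi(\nu u,k)\,z^{k+u}$, the restriction has the matrix
$$f_k(\xi(b))=\xi(b,k)\sum_{u\in\Lambda}D(\mathbf b_u)\,\xi(\nu u,k)\,\xi(b,u).$$
The same computation for $\mathcal N_p^t$ gives the same entries, with rows and columns interchanged. ∎

A *twist* of the pair is obtained by multiplying $c_1,c_2$ by characters of $B$. For $K=\mathbf C$, a *deformation* is obtained by moving $(\alpha,\mathcal L_1,\mathcal L_2)$ along a continuous path of convergent pairs, with $h_1,h_2$ fixed.

**2.3.2. Theorem.** *Let $\alpha$ be arbitrary and let $\mathcal L_1,\mathcal L_2$ be a convergent chain.*

*(a) The map (2.4) is surjective for all twists iff $\beta(\lambda)<1$. It is injective for all twists iff $\beta(\lambda^{-1})<1$.*

*(b) In particular, it is surjective if $\ell(\lambda)>1$, and injective if $\ell(\lambda^{-1})>1$.*

*(c) For $K=\mathbf C$, it is surjective for all deformations iff $\ell(\lambda)>1$, and injective for all deformations iff $\ell(\lambda^{-1})>1$.*

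**Proof.** Twisting multiplies $D(\mathbf b_u)$ by an arbitrary character of $\Lambda$, because $K^*$ is divisible. So $\mathcal N_p$ and $\mathcal N_p^t$ run over all line bundles in their classes. Now (a) and (b) follow from Proposition 2.3.1 and (C).

(c) Let $\mu$ be a rational multiple of $\lambda$ with $\mu B\subset H$. The numbers $\xi(b,\mu b')/\xi(b',\mu b)$ are roots of unity, hence constant along a path. Therefore $\ell(\lambda)$ is invariant under deformation. The same holds for $\ell(\lambda^{-1})$, and sufficiency follows from (b).

For necessity, take a complex symmetric form $\Omega$ on $H$. Write
$$\Omega\bigl(h_2(h_1+h_2)^{-1}k,k'\bigr)=\Omega_1(k,k')-\omega(k,k')$$
with $\Omega_1$ symmetric and $\omega$ skew, and put $\Omega_2=\Omega-\Omega_1$. Multiply $\alpha$, $y_j$ and $c_j$ respectively by
$$e^{\omega(k,k')},\qquad e^{\Omega_j(h_jb,k)},\qquad e^{\Omega_j(h_jb,h_jb)/2}.$$
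Since $\lambda=h_2(h_1+h_2)^{-1}h_1=h_1(h_1+h_2)^{-1}h_2$, both $x_l(\mathcal L_1)$ and $x_r(\mathcal L_2)$ are multiplied by $e^{\Omega(\lambda b,k)}$. So the pair stays composable. It is convergent on the convex set $Q_1+Q_2-\operatorname{Re}\Omega>0$.

In this family the lattice $H_1(W,\mathbf Z)$ and the Riemann form of $\lambda$ are fixed, while the period matrix runs over the whole Siegel half-space. The family therefore contains every polarized abelian variety of the given type. In particular, it contains a polarized product of elliptic curves, on one factor $E$ of which $\lambda$ has degree $\ell(\lambda)$.

If $\lambda$ is free there, then for suitable $m$ every line bundle of degree $m^2\ell(\lambda)$ on $E$ separates the $m^2$ points of $E[m]$. This fails for $\ell(\lambda)<1$ by dimension, and for $\ell(\lambda)=1$ it fails for $\mathcal O(E[m])$. Since twists are deformations, (a) gives the statement on surjectivity. The same argument for $(\widehat W,\lambda^{-1})$ gives the statement on injectivity. ∎

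## §3. Relations

**3.1. Koszul chains.** A convergent chain defines an algebra $\mathcal R=\bigoplus_{i\le j}\mathcal R_{ij}$, where
$$\mathcal R_{ii}=K,\qquad\mathcal R_{ij}=\Gamma(\mathcal L_{i+1}\cdots\mathcal L_j).$$
Call the chain *Koszul* if $\operatorname{Tor}^{\mathcal R}_m(\mathcal R_{ii},\mathcal R_{jj})=0$ for $m\ne j-i$. This implies that $\mathcal R$ is generated by the spaces $\Gamma(\mathcal L_i)$, with quadratic relations.

For $(i,j)=(0,n)$ these groups are computed by the bar complex
$$\Gamma(\mathcal M)\to\bigoplus_{|S|=1}\Gamma(\mathcal M_S)\to\bigoplus_{|S|=2}\Gamma(\mathcal M_S)\to\dots\to\Gamma(\mathcal L_1\cdots\mathcal L_n)\to0,\tag{3.1}$$
whose differentials are alternating sums of multiplications. So a chain is Koszul iff, for each finite segment, (3.1) has cohomology only in its first term.

Denote by $(W_i,\lambda_i)$ the polarized variety attached in 2.3 to the pair $\mathcal L_i,\mathcal L_{i+1}$.

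**3.1.1. Theorem.** *(a) Let $\alpha$ be arbitrary. A convergent chain, finite or infinite, is Koszul if $\beta(\lambda_i)\le\frac12$ for all $i$. In particular, it is Koszul if $\ell(\lambda_i)\ge2$ for all $i$.*

*(b) Neither of the constants $\frac12$ and $2$ can be improved.*

We first realize (3.1) geometrically.

**3.1.2. Proposition.** *For a convergent chain of length $n\ge2$ there exist an abelian variety $X$ of dimension $ng$, an ample line bundle $M$ on it, and a smooth surjective homomorphism*
$$\pi=(\pi_i):X\to W_1\times\dots\times W_{n-1}$$
*with the following properties. Each $X_S=\bigcap_{i\in S}\operatorname{Ker}\pi_i$ is an abelian subvariety. There are isomorphisms $\Gamma(\mathcal M_S)\cong H^0(X_S,M)$ which turn multiplications into restrictions.*

**Proof.** Choose a positive integral scalar product on $H$ and an element $q$ with $0<|q|<1$. Multiply all coefficient functions in all the spaces $\Gamma(\mathcal M_S)$ by $q^{\|k_1+\dots+k_n\|^2}$. This commutes with summation along every $N_S$. It replaces $\mathcal M$ by a multiplier with the same $\mathbf h$, the same values (1.7), and the form
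$$\mathbf Q+2v(q)\,\|k_1+\dots+k_n\|^2.$$
Since $\mathbf Q>0$ on $N_{\mathbf R}$, this form is positive definite for small $|q|$. For the rest of this proof and the proof of Theorem 3.1.1(a), the symbols $\mathbf y,\mathbf Q$ refer to the modified multiplier.

By (A), we obtain an ample line bundle $M$ on $X=T^n/\mathbf y(B^n)$. By (1.7), the map $(z_1,\dots,z_n)\mapsto z_i/z_{i+1}$ sends the period $\mathbf y(\mathbf b)$ to $\xi_i(b_i-b_{i+1})$. It therefore induces $\pi_i:X\to W_i$. The map $\pi$ is smooth and surjective because the map of covering tori is.

The differences $b_i-b_{i+1}$ are arbitrary, and each $\xi_i$ is injective. Hence $X_S=T_S/\mathbf y(B_S)$, where $T_S$ is the subtorus $z_i=z_{i+1}$, $i\in S$. Its character lattice is $H^n/N_S$, and restriction of a Laurent series to $T_S$ is summation along $N_S$. ∎

**3.2. Proof of Theorem 3.1.1(a).** It suffices to treat (3.1) for a chain of length $n\ge2$. Let $\mathcal J=\mathcal I_0\boxtimes\dots\boxtimes\mathcal I_0$ on $\prod W_i$. It is resolved by the external product of the complexes $\mathcal O_{W_i}\to\mathcal O_0$. Since $\pi$ is flat, we get an exact sequence
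$$0\to M\otimes\pi^*\mathcal J\to M\to\bigoplus_{|S|=1}M|_{X_S}\to\bigoplus_{|S|=2}M|_{X_S}\to\cdots.$$
The sheaves $M|_{X_S}$ have no higher cohomology. So (3.1) computes $H^*(X,M\otimes\pi^*\mathcal J)$, and it is enough to show that this sheaf is IT(0).

*Positivity.* Regard $H^n_{\mathbf R}$ as a Euclidean space by means of $\mathbf Q$. Let $\mathrm{pr}_i$ be the orthogonal projection onto $\iota_iH_{\mathbf R}$. With $b=b_i-b_{i+1}$, formulas (1.7) and (2.3) give
$$\mathbf Q(\mathbf{hb},\iota_ik)=v\xi_i(b,k)=\mathbf Q(\iota_i\lambda_ib,\iota_ik).$$
Therefore
$$\mathrm{pr}_i(\mathbf{hb})=\iota_i\lambda_i(b_i-b_{i+1}).\tag{3.2}$$
The right side is the homomorphism representing $\pi_i^*\lambda_i$. Hence the class $[M]-t\sum\pi_i^*\lambda_i$ has the real form
$$\|\mathbf k\|^2-t\sum_i\|\mathrm{pr}_i\mathbf k\|^2,\qquad\mathbf k=\mathbf{hb}.$$

By (3.2), $\iota_iH$ and $\iota_jH$ are orthogonal for $|i-j|\ge2$. So the sum of the $\mathrm{pr}_i$ over odd $i$ is an orthogonal projection, and so is the sum over even $i$. Their images intersect in zero. It follows that
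$$\sum_i\|\mathrm{pr}_i\mathbf k\|^2<2\|\mathbf k\|^2\qquad\text{for }\mathbf k\ne0.$$
By compactness, $[M]-t\sum\pi_i^*\lambda_i$ is ample for some rational $t>\frac12$.

*Vanishing.* Choose $m\ge1$ such that each $m^2t\lambda_i$ is the class of a line bundle $\mathcal N_i$. Since $t>\beta(\lambda_i)$, the sheaf
$$\mathcal F=\mathop{\boxtimes}_i\bigl([m]^*\mathcal I_0\otimes\mathcal N_i\bigr)$$
is IT(0), by (C) and the Künneth formula. For $\mathcal P\in\operatorname{Pic}^0X$ the line bundle
$$\mathcal A=[m]^*M\otimes\mathcal P\otimes\pi^*\bigl(\mathop{\boxtimes}_i\mathcal N_i\bigr)^{-1}$$
is ample. The fibres of $\pi$ are translates of an abelian variety. So $\pi_*\mathcal A$ is locally free, the higher direct images vanish, and $\pi_*\mathcal A$ is IT(0). By (B), for $j>0$,
$$H^j\bigl([m]^*(M\otimes\pi^*\mathcal J)\otimes\mathcal P\bigr)=H^j(\mathcal A\otimes\pi^*\mathcal F)=H^j(\pi_*\mathcal A\otimes\mathcal F)=0.$$
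By the invariance under isogenies in (B), the sheaf $M\otimes\pi^*\mathcal J$ is IT(0). ∎

**3.3. Proof of Theorem 3.1.1(b).** Take $g=1$, $\alpha=1$, and line bundles on an elliptic curve $T/\xi(B)$ whose degrees $d_i$ are $2,r,2,r,\dots$. Then $\ell(\lambda_i)=2r/(r+2)$ and $\beta(\lambda_i)\le\frac12+\frac1r$. We show that this chain is not Koszul for any $r$.

Let $J_n$ be the Gram matrix of the vectors $\iota_i(1)$, $i<n$, for the form $\sum k_i^2/d_i$. It is tridiagonal with non-zero off-diagonal entries. Its principal minor on $S=\{i,\dots,j-1\}$ is $(d_i+\dots+d_j)/(d_i\cdots d_j)$. Hence for any $S$ the principal minor is $\dim\Gamma(\mathcal M_S)/(d_1\cdots d_n)$, and the Euler characteristic of (3.1) is
$$d_1\cdots d_n\det(1-J_n).$$

If the chain were Koszul, all these determinants would be non-negative. By the three-term recurrence, the first zero among them would be followed by a negative one. So all would be positive, and $1-J_n$ would be positive definite for all $n$. But the Rayleigh quotient of $J_n$ at $(1,-1,1,\dots)$ tends to $1+2/r$. ∎

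## §4. Long chains and graded rings

**4.1. A construction.** All our examples come from a linear recurrence. Fix integers $\tau\ge2$ and $m\ge2\tau$. Let $P_0,P_1,\dots$ be a finite or infinite sequence of commuting injective endomorphisms of $H$ with
$$P_{i-1}+P_{i+1}=\tau P_i.$$
Let $B\subset H$ be a sublattice of finite index contained in all $P_iP_jH$. Define integers $r_n$ by $r_0=0$, $r_1=1$, $r_{n-1}+r_{n+1}=\tau r_n$.

**4.1.1. Proposition.** *Let $G$ be a symmetric pairing on $H$ such that $vG>0$ and*
$$G(P_0k,P_1k')\,\alpha(k,k')^m\quad\text{is symmetric.}\tag{4.1}$$
*Then there is a Koszul chain with*
$$h_{i+1}+\dots+h_j=m\,r_{j-i}\,P_i^{-1}P_j^{-1},\qquad\xi_i(b,k)=G(P_i^{-1}b,P_ik).\tag{4.2}$$

**Proof.** Put $E_i(k,k')=G(P_{i-1}k,P_ik')\,\alpha(k,k')^m$. The recurrence gives
$$E_{i+1}(k,k')=G(P_ik,P_ik')^\tau\,E_i(k',k)^{-1},$$
so all $E_i$ are symmetric. Define
$$h_i=mP_{i-1}^{-1}P_i^{-1},\qquad y_i(b,k)=E_i(h_ib/m,k).$$
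Then $y_i(b,h_ib')$ is symmetric, and we choose any $c_i$ satisfying (1.1).

By (1.3), $x_l(\mathcal L_i)=\xi_i$. Using the symmetry of $E_i$, we also get $x_r(\mathcal L_i)=\xi_{i-1}$. So the $\mathcal L_i$ form a chain. The first formula in (4.2) follows by induction from $r_nP_{j+1}+P_{j-n}=r_{n+1}P_j$.

To check convergence, write a vector of $N_{\mathbf R}$ as $\mathbf k=\mathbf{hb}=\sum\iota_i(P_i^{-1}w_i)$, and put $w_0=w_n=0$. Then $mb_i=P_{i-1}w_i-P_iw_{i-1}$, so that
$$m(b_i-b_{i+1})=P_i(\tau w_i-w_{i-1}-w_{i+1}).$$
By (1.7),
$$\mathbf Q(\mathbf k,\mathbf k)=\frac1m\sum_ivG(\tau w_i-w_{i-1}-w_{i+1},\,w_i).$$
This is positive definite because $\tau\ge2$.

Finally, $\lambda_i=(m/\tau)P_i^{-2}$. The map $P_i^{-2}$ sends $B$ to $H$, and $\xi_i(b,P_i^{-2}b')=G(P_i^{-1}b,P_i^{-1}b')$ is symmetric. Hence $\ell(\lambda_i)\ge m/\tau\ge2$, and Theorem 3.1.1 applies. ∎

**4.2. Existence of coordinate rings.** Let $e_1,\dots,e_g$ be a basis of $H$. Call $\alpha$ *generic* if the numbers $\alpha(e_a,e_c)$, $a<c$, are multiplicatively independent. As in [Ma2], $T_q$ is the torus with $H=\mathbf Z^2$ and $\alpha(k,k')=q^{\det(k,k')}$.

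**4.2.1. Theorem.** *(a) For every $\alpha$ and $n$ there is a Koszul chain of length $n$ in which all the multipliers $\mathcal L_i\cdots\mathcal L_j$ are ample.*

*(b) An infinite Koszul chain with $\dim\mathcal R_{ij}=d(j-i)^g$, for some $d$ and all $i<j$, exists iff $\alpha$ is either non-unitary or of finite order.*

*(c) For every $q\in K^*$ there are an infinite chain on $T_q$ and an automorphism $s$ of $T_q$ such that the rule $\theta*\theta'=\theta\,s^n(\theta')$, for $\theta\in\mathcal R_{0n}$, makes $\bigoplus_n\mathcal R_{0n}$ a graded Koszul ring. For $n>0$ we have $\dim\mathcal R_{0n}=36F_{2n}^2$, where $F_n$ are the Fibonacci numbers.*

*(d) If $g\ge3$ and $\alpha$ is unitary and generic, then for no infinite convergent chain is $\mathcal R$ generated by the spaces $\Gamma(\mathcal L_i)$.*

**Proof.** For an endomorphism $U$ of $H$ put
$$(\delta_UG)(k,k')=G(k,Uk')/G(Uk,k').$$
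We use the same symbol for the additive version acting on real forms. If $\tau=2$ and $P_i=1+iU$, condition (4.1) reads
$$\delta_UG=\alpha^{-2m}.\tag{4.3}$$

(a) Take $Ue_a=ae_a$, $m=4\cdot g!$, and $0\le i\le n$. Then (4.3) holds for
$$G(e_a,e_c)=\alpha(e_a,e_c)^{2m/(a-c)}\quad(a\ne c),\qquad G(e_a,e_a)=u.$$
Each of $vG$ and $\mathbf Q$ is a fixed form plus $v(u)$ times a positive definite one. So both are positive definite for small $|u|$. Apply Proposition 4.1.1 and Theorem 1.3.2(b).

(b) If $\alpha$ has finite order, take $U=0$, $B=H$, any symmetric $G$ with $vG>0$, and $m\ge4$ with $\alpha^m=1$.

Now let $A\ne0$. We will solve (4.3) with $m=4$, $vG>0$ and $U$ nilpotent. Then all $P_i$ are invertible, we can take $B=H$, and (4.2) gives $\dim\mathcal R_{ij}=4^g(j-i)^g$.

Suppose that $U$ is a single nilpotent Jordan block, with cyclic vector $w$. A real symmetric form killed by $\delta_U$ is determined by its values on $w\times H$. So the kernel has dimension at most $g$, and $\delta_U$ maps the symmetric forms onto the skew forms.

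Since $A\ne0$, a general basis $f_1,\dots,f_g$ of $H_{\mathbf Q}$ satisfies $A(f_a,f_{a+1})\ne0$ for all $a<g$. Let $G_0$ be the scalar product in which it is orthonormal. Let $U_0$ be the strictly upper triangular matrix with entries $-8A(f_a,f_c)$, $a<c$. Then $U_0$ is a single Jordan block, and $\delta_{U_0}G_0=-8A$.

By surjectivity, the equation $\delta_UG'=-8A$ still has a positive definite real solution for a rational strictly upper triangular $U$ close to $U_0$. After rescaling, we may assume that $U$ preserves $H$.

The map $\delta_U$ on integral forms has finite cokernel, and $K^*$ is divisible. So (4.3) has a symmetric solution $G$. We can multiply it by elements of $(\operatorname{Ker}\delta_U)\otimes K^*$. Since $v(K^*)$ is dense in $\mathbf R$, the resulting forms $vG$ are dense among the real solutions. Hence we can arrange $vG>0$.

Conversely, let $\alpha$ be unitary, and consider any infinite convergent chain. For each segment, $\mathbf Q=\bigoplus Q_i$ is positive definite on a subspace of codimension $g$. So at most $g$ of the $\mathcal L_i$ fail to be ample. Dropping an initial segment, we assume that all are ample. By (1.3), all the period maps have the same real form. Use it to identify $B_{\mathbf R}$ with $H_{\mathbf R}^*$. The $h_i$ then become positive definite symmetric matrices.

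If $\dim\mathcal R_{ij}=d(j-i)^g$, then $\det h_1=\det h_2$ and
$$\det(h_1+h_2)^{1/g}=(\det h_1)^{1/g}+(\det h_2)^{1/g}.$$
The case of equality in Minkowski's determinant inequality gives $h_1=h_2=h$. Composability now reads $y_1(b,hb')=y_2(b,hb')\,\alpha(hb,hb')^2$. Thus $\alpha^2$ is symmetric on $hB$. So $\alpha^4=1$ on $hB$, and $\alpha$ has finite order.

(c) Let $\sigma=\begin{pmatrix}2&1\\1&1\end{pmatrix}$, and take $P_i=\sigma^i$, $\tau=3$, $m=6$, $B=H$. Condition (4.1) holds for
$$G(e_1,e_1)=u,\qquad G(e_1,e_2)=1,\qquad G(e_2,e_2)=uq^{12},$$
and $vG>0$ for small $|u|$. Here $r_n=F_{2n}$, which gives the dimensions.

Since $\det\sigma=1$, the map $s:e(k)\mapsto e(\sigma^{-1}k)$ is an automorphism of $T_q$, and $E_{i+1}(k,k')=E_i(\sigma k,\sigma k')$. Choose $c_{i+1}(b)=c_i(\sigma^{-1}b)$. By (1.2), $s$ maps $\Gamma(\mathcal L_i)$ onto $\Gamma(\mathcal L_{i+1})$. These spaces generate $\mathcal R$, so $s$ maps $\mathcal R_{ij}$ onto $\mathcal R_{i+1,j+1}$. Hence $*$ is a well-defined associative product. Its bar complex in degree $n$ is (3.1), so the ring is Koszul.

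(d) As in (b), assume that all $\mathcal L_i$ are ample, and regard the $h_i$ as positive definite symmetric matrices. The form of $\mathcal L_1\cdots\mathcal L_n$ is $t_n=s_n^{-1}$, where $s_n=h_1+\dots+h_n$. The forms $t_n$ decrease to a limit $t\ge0$. The $s_n$ are distinct lattice points, hence unbounded, so $t$ has a kernel vector $w\neq0$.

Let $\xi_0=x_r(\mathcal L_1)$. For a group homomorphism $\psi:K^*\to\mathbf R$, define $U_\psi\in\operatorname{End}H_{\mathbf R}$ by $\psi\xi_0(b,k)=v\xi_0(b,U_\psi k)$. By (1.1) and (1.3) for the composite, the pairing $\xi_0(b,s_nb')\,\alpha(s_nb,s_nb')^{-1}$ is symmetric. Applying $\psi$, we get
$$t_n(k,U_\psi k')-t_n(k',U_\psi k)=2\,\psi\alpha(k,k').\tag{4.4}$$
The same holds for $t$. By genericity, $\psi\alpha$ runs over all real skew forms.

Taking $k'=w$ gives $t(k,U_\psi w)=2\,\psi\alpha(k,w)$. Hence $\operatorname{Ker}t=\mathbf Rw$. Also, the linear forms $t(\cdot,U_\psi w)$ exhaust the annihilator of $w$. So $w$ and finitely many of the vectors $U_\psi w$ span $H_{\mathbf R}$.

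Put $\Delta_n=t_n-t\ge0$ and $\varepsilon_n=\Delta_n(w,w)$. Then $\varepsilon_n>0$ and $\varepsilon_n\to0$. By (4.4), $\Delta_n(k,U_\psi w)=\Delta_n(w,U_\psi k)$. Together with the Cauchy–Schwarz inequality, this gives
$$\|\Delta_n\|\le C\,\|\Delta_n(w,\cdot)\|\le C\,(\varepsilon_n\|\Delta_n\|)^{1/2}$$
with $C$ independent of $n$. So $\|\Delta_n\|=O(\varepsilon_n)$. Since $t$ has corank one, $\det t_n=\kappa\varepsilon_n+O(\varepsilon_n^2)$ with $\kappa>0$.

Now $0\le t_n-t_{n+1}=s_n^{-1}h_{n+1}s_{n+1}^{-1}\le\Delta_n$. Therefore, with a constant $C'$ depending only on the identification of $B_{\mathbf R}$ with $H_{\mathbf R}^*$,
$$\frac{\dim\mathcal R_{0n}\,\dim\mathcal R_{n,n+1}}{\dim\mathcal R_{0,n+1}}=C'\,\frac{\det(t_n-t_{n+1})}{(\det t_n)^2}=O(\varepsilon_n^{g-2}).$$
For $g\ge3$ this tends to zero. So $\mathcal R_{0n}\otimes\mathcal R_{n,n+1}\to\mathcal R_{0,n+1}$ is not surjective for large $n$. ∎
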